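\documentclass[a4paper,leqno,oneside]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\Sel}{Sel}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fb}{\bar{\mathbb{F}}_p}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
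\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Kernels of Galois representations of mixed Tate motives]{On the kernels of the $p$-adic Galois representations associated to mixed Tate motives over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Anderson and Ihara asked whether the pro-$p$ fundamental group of the projective line minus three points, or equivalently the category of mixed Tate motives over $\Z$, cuts out the maximal pro-$p$ extension of $\Q(\mu_{p^\infty})$ unramified outside $p$. We prove that the corresponding statement holds potentially for every number field and every prime. Namely, every number field has a finite solvable extension $F$ such that the mixed Tate motives over the ring of integers of $F$ cut out exactly the maximal pro-$p$ extension of $F$ unramified outside $p$. Prescribed ramification outside $p$ is also allowed. For a field containing $\mu_{2p}$, one may keep the field and enlarge the set of ramified primes instead. No hypothesis on class numbers and no conjecture is assumed.
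\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the construction of maximal pro-$p$ extensions with restricted ramification by geometric means. Fix a prime $p$. Put $q=p$ if $p$ is odd and $q=4$ if $p=2$. For a hyperbolic curve $X$ over a number field $F$, the absolute Galois group $G_F$ acts by outer automorphisms on the pro-$p$ fundamental group of $X_{\bar\Q}$. We say that $X$ \emph{cuts out} the fixed field of the kernel of this action.

Anderson and Ihara \cite{AI} showed that $\mathbb P^1_\Q\setminus\{0,1,\infty\}$ cuts out a pro-$p$ extension of $\Q(\mu_q)$ which is unramified outside $p$ and generated by $p$-units. They asked whether it is the maximal pro-$p$ extension unramified outside $p$. Sharifi's work, together with the proof of the Deligne--Ihara conjecture by Hain--Matsumoto \cite{HM} and Brown \cite{Br}, gives the following answer.

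\begin{theorem}[Sharifi {\cite[Theorem 1.1]{Sh}}]
The question of Anderson and Ihara has an affirmative answer if $p$ is odd and regular.
\end{theorem}

Ishii \cite{I1} considered once-punctured elliptic curves with complex multiplication by an imaginary quadratic field $K$ of class number one. He obtained an analogous theorem over the ray class field $K(p)$ for split $p\ge5$. It assumes two arithmetic conditions on $p$ and the freeness of a graded Lie algebra. He later observed that this freeness fails for seven of the nine fields $K$ \cite{I2}.

Both arguments use explicit generators of a Galois group with at most one relation. Over a general number field the Galois group has many relations, and there is no evident choice of a curve. However, Brown's theorem suggests a formulation which makes sense over every field. Let $\Sigma$ be a finite set of primes of $F$, and let $\MT(O_{F,\Sigma})$ be the category of mixed Tate motives over $F$ unramified outside $\Sigma$ \cite{DG}. We write
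\begin{itemize}
\item $\Omega^*_\Sigma(F)$ for the fixed field of the elements of $G_F$ that act trivially on the $p$-adic realization of every object of $\MT(O_{F,\Sigma})$,
\item $\Omega_\Sigma(F)$ for the maximal pro-$p$ extension of $F(\mu_q)$ unramified outside $\Sigma$ and $p$.
\end{itemize}
One always has $\Omega^*_\Sigma(F)\subset\Omega_\Sigma(F)$, and we ask:
\begin{center}
\emph{Does $\Omega^*_\Sigma(F)$ coincide with $\Omega_\Sigma(F)$?}
\end{center}
The motivic fundamental group of $\mathbb P^1\setminus\{0,1,\infty\}$ generates $\MT(\Z)$ by \cite{Br}. Hence the case $F=\Q$, $\Sigma=\emptyset$ is the question of Anderson and Ihara. Our main result says that the answer is always potentially affirmative.

\begin{mainthm}[Theorem \ref{thm:main} (1)]\label{thm:A}
Let $k$ be a number field, $p$ a prime, and $\Sigma_0$ a finite set of primes of $k$. There are a finite extension $F/k$ with solvable Galois closure and $\mu_q\subset F$, and a set $\mathcal D$ of primes of $F$ of density one containing all primes above $p$ and $\Sigma_0$, such that
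\[
\Omega^*_\Sigma(F)=\Omega_\Sigma(F)\quad\text{for every finite }\Sigma\subset\mathcal D.
\]
In particular, the mixed Tate motives over $O_F$ cut out exactly the maximal pro-$p$ extension of $F$ unramified outside $p$.
\end{mainthm}

One can also keep the field and allow more ramification.

\begin{mainthm}[Theorem \ref{thm:main} (2)]\label{thm:B}
Let $F$ be a number field containing $\mu_q$, and $\Sigma_0$ a finite set of primes of $F$. There are a finite set $S\supset\Sigma_0$ and a set $\mathcal D\supset S$ of density one such that $\Omega^*_\Sigma(F)=\Omega_\Sigma(F)$ for every finite $\Sigma$ with $S\subset\Sigma\subset\mathcal D$.
\end{mainthm}

\begin{remark}
\begin{enumerate}
\item The equality means that $\Gal(\Omega_\Sigma(F)/F)$ embeds into the $\Q_p$-points of the motivic Galois group. In particular, every finite subextension of $\Omega_\Sigma(F)$ lies in the field cut out by $T/p^nT$, for some $n$ and some stable lattice $T$ in the realization of a motive in $\MT(O_{F,\Sigma})$. This includes the layers of the $p$-class field tower.
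\item Theorem \ref{thm:A} cannot be reduced to the case of a free Galois group. If $k$ has $s$ primes above $p$, then $\Gal(\Omega_\emptyset(F)/F)$ has at least $s-1$ relations for every $F\supset k(\mu_q)$.
\item Kupers, Rudenko and Sierra \cite[Theorem A and Corollary B]{KRS} proved that motivic multiple polylogarithms with arguments in $F$ span the motivic Lie coalgebra of $F$. Thus the motives in our theorems lie in the tensor category generated by the fundamental groupoids of punctured projective lines over $F$. Our proofs do not use this fact.
\item We also show that $\Omega_\emptyset(F)$ in Theorem \ref{thm:A} is obtained from $F$ by repeatedly extracting $p$-th roots of $p$-units (Corollary \ref{cor:units}).
\item We do not settle the question for an arbitrary fixed pair $(F,\Sigma)$. Nor do we show that a single curve cuts out $\Omega_\Sigma(F)$, so Ishii's question about the once-punctured elliptic curve itself is not answered here.
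\end{enumerate}
\end{remark}

\begin{example}
Under the two arithmetic conditions of \cite{I1}, no extension is needed: we have $\Omega^*_\emptyset(K(p))=\Omega_\emptyset(K(p))$ by Theorem \ref{thm:app}. This applies to $K=\Q(\sqrt{-19})$ and $p=7$, where the freeness assumed in \cite{I1} fails.
\end{example}

The proof has two parts. Let $R=\Gal(\Omega_\Sigma(F)/\Omega^*_\Sigma(F))$, and let $L/F$ be the $p$-adic Lie extension cut out by one motive. A density argument shows that the image of $R$ in the Iwasawa module of $L$ is torsion. So $R$ is trivial if enough of these modules are torsion-free. We show that torsion-freeness ascends from one metabelian extension to all larger $L$, and that it can be checked there by a condition on cup products modulo $p$. In the second part we arrange this condition. For Theorem \ref{thm:A}, we first pass to a Kummer tower in which the number of relations stays bounded. One further cyclic extension then makes all cup product forms have large rank, without creating new relations.

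Several ingredients have precedents. Iwasawa modules were studied through relation matrices by Nguyen Quang Do \cite{NQD}. McCallum and Sharifi \cite[\S10]{MS} deduced torsion-freeness over an abelian extension from the nonvanishing of a cup product, in connection with Greenberg's conjecture. Labute \cite{La} and Schmidt \cite{Sc} controlled cup products by auxiliary primes. Enlarging a field while keeping control of a Galois group goes back to Ozaki \cite{Oz}; see also \cite{HMR}. Lemma \ref{lem:a} is in the spirit of Mazur--Rubin \cite{MR}, and the proof of Proposition \ref{prop:tame} ends with an argument of Stallings' type \cite{St}.

Section \ref{sec:2} collects the facts we use and states the main result. Section \ref{sec:3} proves the cup product criterion and treats additional tame primes. Section \ref{sec:4} contains the arithmetic constructions. The appendix deals with the field $K(p)$.

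\section*{Notational conventions}

\subsection*{Number fields}
From now on $F$ denotes a number field containing $\mu_q$, with $r_2$ complex places. Primes are finite places, and $S_p$ is the set of primes above $p$. The letter $S$ always denotes a finite set of primes containing $S_p$. We write $O_{F,S}$ for the ring of $S$-integers, $\Cl_S$ for its class group, and $G_S=\Gal(\Omega_S(F)/F)$. The cyclotomic character is $\chi\colon G_S\to1+q\Z_p$, and $\Gamma\cong\Z_p$ is its image. We fix an isomorphism $\mu_p\cong\Fp$.

\subsection*{Profinite groups}
Subgroups are closed and cocycles are continuous. We write $\Lambda(G)=\Z_p[[G]]$, and $\Z_p[[Y]]$ for the module of $\Z_p$-valued measures on a profinite set $Y$. We use the $p$-adic Stone--Weierstrass theorem \cite{Ka}: a unital $\Q_p$-subalgebra of $C(Y,\Q_p)$ which separates points is dense.

\section{Preliminaries}\label{sec:2}

\subsection{Mixed Tate motives}

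Let $\Sigma$ be a finite set of primes of $F$ and put $S=\Sigma\cup S_p$. We use the following facts.
\begin{enumerate}
\item[(M1)] The category $\MT(O_{F,\Sigma})$ is tannakian. Each object $M$ has a weight filtration whose graded pieces are sums of objects $\Q(m)$; the integers $m$ that occur are called the \emph{twists} of $M$. All groups $\Ext^2$ vanish. The group $\Ext^1(\Q,\Q(m))$ is $O_{F,\Sigma}^\times\otimes\Q$ for $m=1$ and $K_{2m-1}(F)\otimes\Q$ for $m\ge2$ \cite[\S1]{DG}.
\item[(M2)] The $p$-adic realization $M\mapsto M_p$ is a fibre functor, and $M_p$ is unramified outside $S$. Its automorphism group $\mathcal G_\Sigma$ is an extension of $\mathbb G_m$ by a free prounipotent group $\mathcal U_\Sigma$, with generators in degree $m$ dual to $\Ext^1(\Q,\Q(m))$ \cite[\S\S1--2]{DG}.
\item[(M3)] For $m\ge2$, the realization map $\Ext^1(\Q,\Q(m))\otimes\Q_p\to H^1(G_S,\Q_p(m))$ is an isomorphism of spaces of dimension $r_2$ (Soul\'e \cite{So}, and \cite{DF} for $p=2$; see also \cite[Appendix A]{BKL}). For $m=1$ it is the injective Kummer map.
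\end{enumerate}
Since $\mu_q\subset F$, the action on $M_p$ factors through $G_S$. We obtain a homomorphism
\[
\rho_\Sigma\colon G_S\to\mathcal G_\Sigma(\Q_p)
\]
with kernel $R=\Gal(\Omega_\Sigma(F)/\Omega_\Sigma^*(F))$.

\begin{lemma}\label{lem:cocycle}
If all twists of $M\in\MT(O_{F,\Sigma})$ are at least $2$, then every cocycle $G_S\to M_p$ vanishes on $R$.
\end{lemma}
\begin{proof}
The functor $\Ext^1(\Q,-)$ is right exact by (M1). Hence (M3) and induction on the length of $M$ show that $\Ext^1(\Q,M)\otimes\Q_p\to H^1(G_S,M_p)$ is surjective. The group $R$ acts trivially on the realization of each extension of $\Q$ by $M$. So the restriction map $H^1(G_S,M_p)\to\Hom(R,M_p)$ is zero.
\end{proof}

\subsection{Cup products}

The following facts are standard; see \cite[Chapters VIII and X]{NSW}. The group $G_S$ has cohomological dimension at most two. With finite $p$-primary coefficients, its cohomology agrees with that of the full Galois group unramified outside $S$, so Poitou--Tate duality applies. Put
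\[
H^i(S)=H^i(F,S)=H^i(G_S,\Fp),\qquad d=\dim H^1(S),\qquad e=\dim H^2(S).
\]
Then $d=e+r_2+1$. We identify $H^1(S)$ with the group of classes in $F^\times/p$ whose valuations outside $S$ are divisible by $p$, written additively.

The Hilbert symbol $(\ ,\ )_v$ is a nondegenerate alternating form on $H_v=F_v^\times/p$. This space has dimension $[F_v:\Q_p]+2$ if $v\mid p$, and $2$ otherwise. The image of $H^1(S)$ in the orthogonal sum $\mathcal H_S=\bigoplus_{v\in S}H_v$ is its own orthogonal complement. For a finite $\Fp[G_S]$-module $V$, let $\Sha^i(S,V)\subset H^i(G_S,V)$ consist of the classes that are trivial at every prime of $S$. The groups $\Sha^2(S,V)$ and $\Sha^1(S,V^*)$ are dual, functorially in $V$, and $\Sha^1(S,\Fp)$ is dual to $\Cl_S/p$. For a finite set $T$ disjoint from $S$, we have exact sequences
\begin{gather}
0\to\Cl_S/p\to H^2(S)\xrightarrow{\inv}\Fp^S\xrightarrow{\rm sum}\Fp\to0,\label{eq:br}\\
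0\to H^1(S)\to H^1(S\cup T)\xrightarrow{\ord}\Fp^T\to H^2(S)\to H^2(S\cup T)\xrightarrow{\inv}\Fp^T.\label{eq:loc}
\end{gather}
The map $\ord$ is surjective if all primes of $T$ vanish in $\Cl_S/p$.

\begin{lemma}\label{lem:prime}
Assume $\Cl_S=0$, and let $x\in\mathcal H_S$. There are infinitely many primes $v\notin S$ such that $vO_{F,S}$ has a generator with image $x$ in $\mathcal H_S$.
\end{lemma}
\begin{proof}
Since $\Cl_S=0$, the quotient of the id\`ele class group by $p$-th powers and by the units outside $S$ is $\mathcal H_S/O_{F,S}^\times$. If $\pi$ generates $vO_{F,S}$, the class of $v$ in this quotient is minus the image of $\pi$. The Chebotarev density theorem gives the claim.
\end{proof}

For $y\in\Hom(H^2(S),\Fb)$, let $\omega_y(a,b)=y(a\cup b)$. This is an alternating form on $H^1(S)\otimes\Fb$. The \emph{resonance variety} is
\[
\mathcal R_S=\bigcup_{y\neq0}\Ker\omega_y\subset H^1(S)\otimes\Fb.
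\]
It is the Zariski closed set of those $a$ for which $a\cup-$ does not map onto $H^2(S)\otimes\Fb$. We regard the empty set as having infinite codimension. Projecting the set of pairs $([y],a)$ with $a\in\Ker\omega_y$ to its first factor gives the following estimate.

\begin{lemma}\label{lem:dim}
Let $y$ range over the nonzero elements of an $s$-dimensional subspace for which $\omega_y$ has rank at least $r$. The union of the spaces $\Ker\omega_y$ has codimension at least $r-s+1$. \qed
\end{lemma}

\subsection{Main result}

\begin{definition}
The pair $(F,\Sigma)$ is \emph{faithful} if $\rho_\Sigma$ is injective, that is, if $\Omega^*_\Sigma(F)=\Omega_\Sigma(F)$. We write $\mathcal D(F,S)$ for the union of $S$ and the set of primes $v\notin S$ whose Frobenius is not a $p$-th power in $G_S$.
\end{definition}

The set $\mathcal D(F,S)$ has density one by Lemma \ref{lem:density} below. So the next theorem contains Theorems \ref{thm:A} and \ref{thm:B}.

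\begin{theorem}\label{thm:main}
\begin{enumerate}
\item Let $k$ be a number field and $\Sigma_0$ a finite set of its primes. There is a field $F$, obtained from $k(\mu_q)$ by finitely many cyclic extensions of degree $p$, such that $\mathcal D(F,S_p)$ contains the primes above $\Sigma_0$ and $(F,\Sigma)$ is faithful for every finite $\Sigma\subset\mathcal D(F,S_p)$.
\item Let $F$ contain $\mu_q$. Every finite set of primes of $F$ lies in a set $S$ such that $(F,\Sigma)$ is faithful for every finite $\Sigma$ with $S\subset\Sigma\subset\mathcal D(F,S)$.
\end{enumerate}
\end{theorem}

\section{Iwasawa modules of mixed Tate motives}\label{sec:3}

In this section we fix $(F,\Sigma)$, and put $S=\Sigma\cup S_p$ and $G=G_S$.

\subsection{Saturated matrices}

\begin{definition}
An $e\times d$ matrix $J$ over a possibly noncommutative domain $\Lambda$ is \emph{saturated} if the map of left modules $\Lambda^e\to\Lambda^d$, $y\mapsto yJ$, is injective with torsion-free cokernel.
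\end{definition}

\begin{lemma}\label{lem:sat}
Let $J$ be an $e\times d$ matrix over a ring $\Lambda$. In each of the following cases $\Lambda$ is a domain and $J$ is saturated.
\begin{enumerate}
\item $\Lambda$ is a polynomial ring over $\Fp$, and $J$ has rank $e$ at every $\Fb$-point outside a closed subset of codimension at least two.
\item $\Lambda$ is complete and separated for the powers of an ideal $\mathfrak m$, and $\gr\Lambda$ is a domain. The entries of $J$ lie in $\mathfrak m$, and the image of $J$ in $\gr^1\Lambda$ is saturated over $\gr\Lambda$.
\item $\Lambda$ is $t$-adically complete and separated, for a non-zero-divisor $t$ with $t\Lambda=\Lambda t$. The ring $\Lambda/t$ is a domain, and $J$ is saturated over $\Lambda/t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Injectivity is clear. Suppose $\lambda x=yJ$ with $\lambda\ne0$. By Cramer's rule, $\lambda$ divides $\delta y$ for each $e\times e$ minor $\delta$. These minors have no common factor, so $\lambda$ divides $y$ and $x\in\Lambda^eJ$.

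(2) Write $\bar J$ for the image of $J$, and $\gr(\cdot)$ for leading terms. For $y\ne0$ we have $\gr(yJ)=\gr(y)\bar J\neq0$, which proves injectivity. Suppose $\lambda x=yJ$ with $\lambda,x\neq0$. Then $\gr(\lambda)\gr(x)=\gr(y)\bar J$, so $\gr(x)=\gr(z)\bar J$ for some $z\in\Lambda^e$. The vector $x-zJ$ lies deeper in the filtration than $x$, and its product with $\lambda$ again lies in $\Lambda^eJ$. Iterating and using completeness, we get $x\in\Lambda^eJ$.

(3) The graded ring for the $t$-adic filtration is a skew polynomial ring over $\Lambda/t$, hence a domain. Let $\bar J=J\bmod t$, placed in degree zero. For $0\neq\lambda\in\Lambda/t$ and $x\in(\Lambda/t)^d$, we have $(t^i\lambda)(t^jx)=t^{i+j}\lambda'x$ with $0\ne\lambda'\in\Lambda/t$. Hence $\bar J$ has the two properties of homogeneous elements used in (2), and the same argument applies.
\end{proof}

\subsection{A criterion in terms of cup products}

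\begin{theorem}\label{thm:criterion}
The pair $(F,\Sigma)$ is faithful in each of the following cases.
\begin{enumerate}
\item[(a)] The form $\omega_y$ has rank at least $2e+1$ for every nonzero $y\in\Hom(H^2(S),\Fb)$.
\item[(b)] We have $\Sigma=S$ and $\Cl_S=0$, and $\mathcal R_S$ has codimension at least two.
\end{enumerate}
\end{theorem}

We assume (a) or (b) throughout this subsection. Choose a minimal free resolution
\[
0\to\Lambda(G)^e\xrightarrow{\ J\ }\Lambda(G)^d\to\Lambda(G)\to\Z_p\to0.
\]
The entries of $J$ lie in the maximal ideal, and its cokernel is the augmentation ideal $I_G$. For a quotient $\bar G=G/N$ put
\[
P(\bar G)=\Lambda(\bar G)\otimes_{\Lambda(G)}I_G=\Lambda(\bar G)^d/\Lambda(\bar G)^eJ.
\]
The map $g\mapsto1\otimes(g-1)$ is a cocycle $G\to P(\bar G)$. Taking $N$-homology of $0\to I_G\to\Lambda(G)\to\Z_p\to0$ shows that this cocycle induces an injection
\begin{equation}\label{eq:crowell}
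N^{\rm ab}\hookrightarrow P(\bar G).
\end{equation}

We start with a metabelian quotient. In case (a), put $m=2$. In case (b), put $m=1$. Let $M_0$ be the direct sum of $\Q(1)$ and of extensions of $\Q$ by $\Q(m)$ whose classes form a basis of $\Ext^1(\Q,\Q(m))$. The number $s$ of these extensions is $r_2=d-e-1$ in case (a), and $d-1$ in case (b). Let $\bar G_0$ be the image of $G$ acting on $M_{0,p}$.

By (M3) and $H^1(\Gamma,\Q_p(m))=0$, the $s$ extension classes remain independent on $\Ker\chi$. The image of $\Ker\chi$ is therefore a lattice in $\Q_p(m)^s$, and
\[
\bar G_0\cong\Z_p(m)^s\rtimes\Gamma.
\]
Since $\Gamma\subset1+q\Z_p$, this is a uniform pro-$p$ group of dimension $s+1$.

\begin{lemma}\label{lem:base}
The ring $\Lambda(\bar G_0)$ is a domain, and $J$ is saturated over it.
\end{lemma}
\begin{proof}
Let $A=H^1(\bar G_0,\Fp)\subset H^1(S)$, a subspace of dimension $s+1$. We first check that $\mathcal R_S$ meets $A\otimes\Fb$ in codimension at least two. In case (b) we have $A=H^1(S)$. In case (a), the subspace $A$ has codimension $e$, while $\mathcal R_S$ has codimension at least $e+2$ by Lemma \ref{lem:dim}.

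The graded ring of $\Fp[[\bar G_0]]$ for the augmentation filtration is the polynomial ring $\operatorname{Sym}A^*$ \cite[Theorem 7.24]{DDMS}. Let $J_1$ be the image of $J$ in degree one. For $a\in A$, let $g\in G$ act on $\Fp[\epsilon]/\epsilon^2$ by $1+a(g)\epsilon$. The connecting map $H^1(S)\to H^2(S)$ of this extension of $\Fp$ by $\Fp$ is $\pm a\cup-$. Computed with our resolution, it is the matrix $J_1(a)$. By linearity, $J_1(a)$ has rank $e$ for every $a\in A\otimes\Fb$ outside $\mathcal R_S$. Now apply parts (1), (2) and (3) of Lemma \ref{lem:sat} in turn, the last with $t=p$.
\end{proof}

We say that a quotient $\bar G$ of $G$ is \emph{built on} $\bar G_0$ if there is a chain of quotients $\bar G=\bar G_n\to\dots\to\bar G_1\to\bar G_0$ of $G$ in which each kernel is isomorphic to $\Z_p$.

\begin{proposition}\label{prop:detect}
Let $\bar G=G/N$ be built on $\bar G_0$. For each $r\in N\setminus[N,N]$, there is a cocycle $c\colon G\to\Lambda(\bar G)$ with $c(r)\neq0$.
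\end{proposition}
\begin{proof}
Let $z$ generate the kernel of $\bar G_{i+1}\to\bar G_i$. Then $t=z-1$ is a non-zero-divisor of $\Lambda(\bar G_{i+1})$, and it generates the kernel of the map to $\Lambda(\bar G_i)$ on either side. By Lemma \ref{lem:base} and Lemma \ref{lem:sat} (3), the ring $\Lambda(\bar G)$ is a domain and $P(\bar G)$ is torsion-free.

As $\bar G$ is a compact $p$-adic Lie group, $\Lambda(\bar G)$ is left and right noetherian. Let $\mathcal Q$ be its skew field of fractions. The finitely generated module $P(\bar G)$ embeds into $\mathcal Q\otimes P(\bar G)\cong\mathcal Q^l$. After clearing denominators on the right, it embeds into $\Lambda(\bar G)^l$. The claim follows from \eqref{eq:crowell}.
\end{proof}

\begin{lemma}\label{lem:built}
If $M_0$ is a direct summand of $M\in\MT(O_{F,\Sigma})$, then the image $\bar G_M=G/N_M$ of $G$ acting on $M_p$ is built on $\bar G_0$.
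\end{lemma}
\begin{proof}
The kernel $Z$ of $\bar G_M\to\bar G_0$ acts trivially on the weight graded pieces of $M_p$. Let $Z_i$ consist of those $z\in Z$ for which $z-1$ lowers the weight by at least $2i$. Then $Z_1=Z$, and $Z_i=1$ for large $i$. The quotient $Z_i/Z_{i+1}$ is a compact subgroup of a finite sum of copies of $\Q_p(i)$. So it is a free $\Z_p$-module of finite rank on which $\bar G_M$ acts by scalars. Choosing bases refines $(Z_i)$ to the required chain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $M$ be as in Lemma \ref{lem:built}, so that $R\subset N_M$. We claim that $R\subset[N_M,N_M]$. Otherwise Proposition \ref{prop:detect} gives $r\in R$ and a cocycle $c\colon G\to\Lambda(\bar G_M)$ with $c(r)\ne0$.

Choose $n\geq2$ so that all twists of $M'=M(n)$ are at least $2$. The group $\bar G_M$ acts faithfully on $M'_p$, because $\Q(n+1)$ is a summand of $M'$ and $\Gamma$ is torsion-free. Hence the matrix coefficients of the $(M'_p)^{\otimes j}$, $j\ge0$, span a dense subalgebra of $C(\bar G_M,\Q_p)$. Their products with $\chi^2$ also span a dense subspace. The nonzero measure $c(r)$ therefore acts nontrivially on some vector $x\in(M'_p)^{\otimes j}(2)$. Then $g\mapsto c(g)x$ is a cocycle which does not vanish at $r$. This contradicts Lemma \ref{lem:cocycle} and proves the claim.

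The groups $N_M$ form a directed family with intersection $R$, so $R^{\rm ab}=\varprojlim_MN_M^{\rm ab}$. By the claim, $R^{\rm ab}=0$. Since $R$ is a pro-$p$ group, it is trivial.
\end{proof}

\begin{corollary}\label{cor:units}
Assume (a) or (b). Then $\Omega_\Sigma(F)$ is the smallest extension $L$ of $F$ which contains the $p$-th roots of all its own $S$-units.
\end{corollary}
\begin{proof}
The field $L$ is Galois over $F$, contains $\mu_{p^\infty}$, and lies in $\Omega_\Sigma(F)$. Put $G^L=\Gal(\Omega_\Sigma(F)/L)$. Let $\bar G$ be a quotient of $\Gal(L/F)$ through which $\chi$ factors. Then
\[
\Lambda(\bar G)\cong\Lambda(\bar G)(1)=\varprojlim\Z_p[\Gal(F'/F)](1),
\]
where $\Gal(F'/F)$ runs over the finite quotients of $\bar G$. We have $H^1(\Gal(\Omega_\Sigma(F)/F'),\Z_p(1))=O_{F',S}^\times\otimes\Z_p$. Hence every cocycle $G\to\Lambda(\bar G)$ vanishes on $G^L$.

We claim that $G^L\subset N_{M_0}$. In case (b) this is clear. In case (a), the module $P(\Gamma)$ has rank at least $d-e=r_2+1$. So does its dual, the module of cocycles $G\to\Lambda(\Gamma)$. The specialization of the latter at $\chi^2$ injects into the module of cocycles $G\to\Z_p(2)$, which has rank $r_2+1$ by (M3). Thus all cocycles with values in $\Z_p(2)$ vanish on $G^L$, as claimed.

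Now let $G/N$ be built on $\bar G_0$, with $G^L\subset N$. Proposition \ref{prop:detect} gives $G^L\subset[N,N]$. Induction along the chain of Lemma \ref{lem:built} shows $G^L\subset N_M$ for all $M$. Hence $G^L\subset R=1$.
\end{proof}

\subsection{Tame primes}

\begin{proposition}\label{prop:tame}
Suppose $(F,\Sigma)$ is faithful. Then $(F,\Sigma')$ is faithful for every finite $\Sigma'$ with $\Sigma\subset\Sigma'\subset\mathcal D(F,S)$.
\end{proposition}
\begin{proof}
Adding a prime above $p$ does not change $\Omega_\Sigma(F)$, and $\mathcal D(F,S)$ increases with $S$. So we may assume $\Sigma'=\Sigma\cup\{v\}$ with $v\notin S$. Let $\tau\in G_{S\cup\{v\}}$ generate an inertia group at $v$. Let $\phi$ be a Frobenius element, with $\phi\tau\phi^{-1}=\tau^{\mathrm Nv}$. We use the same letter for its image in $G$. The kernel $\mathcal K$ of $G_{S\cup\{v\}}\to G$ is normally generated by $\tau$. It suffices to show that $\rho_{\Sigma'}$ is injective on $\mathcal K$.

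The element $\phi$ acts on $\Q_p(m)$ by $(\mathrm Nv)^m$, so its eigenspaces split all weight filtrations. This defines a section $w\colon\mathbb G_m\to\mathcal G_{\Sigma'}$ with $w(\mathrm Nv)=\rho_{\Sigma'}(\phi)$, and hence also a section of $\mathcal G_\Sigma$. Let $\mathfrak v$ be the kernel of the surjection $\operatorname{Lie}\mathcal U_{\Sigma'}\to\operatorname{Lie}\mathcal U_\Sigma$. The element $\nu=\log\rho_{\Sigma'}(\tau)\in\mathfrak v$ is homogeneous of degree one for $w$. It is nonzero, since some $\Sigma'$-unit has nonzero valuation at $v$.

By (M1) and (M2), the Lie algebra $\operatorname{Lie}\mathcal U_{\Sigma'}$ is freely generated by $\nu$ and by lifts of free generators of $\operatorname{Lie}\mathcal U_\Sigma$. The elimination theorem for free Lie algebras shows that $\mathfrak v$ is free, and that $\mathfrak v^{\rm ab}$ is free on $\nu$ over the completed enveloping algebra of $\operatorname{Lie}\mathcal U_\Sigma$. Consequently every regular function on $\mathcal U_\Sigma$ has the form $u\mapsto\ell(\Ad(u)\nu)$, for a continuous linear form $\ell$ on $\mathfrak v^{\rm ab}$.

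Put $Y=G/\langle\phi\rangle$ and consider the map
\[
\iota\colon Y\to\mathcal U_\Sigma(\Q_p),\qquad g\mapsto\rho_\Sigma(g)\,w(\chi(g))^{-1}.
\]
Since $\rho_\Sigma$ is injective, $\chi$ embeds the subgroup $\rho_\Sigma^{-1}(w(\Q_p^\times))$ into $\Gamma$. This procyclic group contains $\phi$, which is not a $p$-th power. So it equals $\langle\phi\rangle$, and $\iota$ is injective.

The map $g\mapsto\chi(g)^{-1}\cdot g\tau g^{-1}$ induces a surjection $\Z_p[[Y]]\to\mathcal K^{\rm ab}$. Its composite with $\mathcal K^{\rm ab}\to\mathfrak v^{\rm ab}$ sends $g$ to $\Ad(\iota(g))\nu$. Let $I$ and $\mathcal I$ be the augmentation ideals of $\Lambda(\mathcal K)$ and of the completed enveloping algebra of $\mathfrak v$. For each $n\geq1$ we obtain maps
\[
\Z_p[[Y^n]]\twoheadrightarrow I^n/I^{n+1}\to\mathcal I^n/\mathcal I^{n+1}=(\mathfrak v^{\rm ab})^{\hat\otimes n}.
\]
A measure in the kernel of the composite kills all regular functions on $\mathcal U_\Sigma^n$. These are dense in $C(Y^n,\Q_p)$, because $\iota$ is injective. So the composite is injective, and so is the second map. As $\bigcap_nI^n=0$, the map $\rho_{\Sigma'}$ is injective on $\mathcal K$.
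\end{proof}

\begin{lemma}\label{lem:density}
The set $\mathcal D(F,S)$ has density one.
\end{lemma}
\begin{proof}
The set of $p$-th powers in $G$ is closed and stable under conjugation. By the Chebotarev density theorem, it suffices to show that it has Haar measure zero. Let $\bar G$ be the image of $G$ on the realization of a motive, and let $n$ be its dimension. In left invariant frames, the differential of $g\mapsto g^p$ on $\bar G$ is $\sum_{i=0}^{p-1}\Ad(g)^{-i}$. The eigenvalues of $\Ad(g)$ are powers of $\chi(g)$, and so are congruent to $1$ modulo $p$. Hence the Jacobian has absolute value at most $p^{-n}$, and the $p$-th powers in $\bar G$ have measure at most $p^{-n}$. By (M3), sums of nonsplit extensions of $\Q$ by $\Q(m)$ for different $m$ make $n$ arbitrarily large.
\end{proof}

\section{Proof of main result}\label{sec:4}

\subsection{Construction of auxiliary primes}

\begin{proposition}\label{prop:B}
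Every finite set of primes of $F$ lies in a set $S$ such that $\Cl_S=0$ and $\mathcal R_S$ has codimension at least two.
\end{proposition}
\begin{proof}
Enlarge the given set to a set $S_0\supset S_p$ with $\Cl_{S_0}=0$. Then $V=H^1(S_0)$ is a Lagrangian subspace of $\mathcal H_{S_0}$. Let $n=\dim V$.

Let $\mathcal L=\bigoplus_{v\in S_0}\mathcal L_v$, with $\mathcal L_v\subset H_v$, be maximal among the isotropic subspaces of this shape that meet $V$ trivially. By maximality $\mathcal L^\perp=\bigoplus\mathcal L_v^\perp$ lies in $V+\mathcal L$. So $\mathcal L^\perp=\mathcal L+(V\cap\mathcal L^\perp)$ is isotropic, and $\mathcal L$ is a Lagrangian complement of $V$. Choose a basis $\xi_1,\dots,\xi_n$ of $\mathcal L$ with $\xi_i\in\mathcal L_{v(i)}$. Every prime of $S_0$ occurs among the $v(i)$. Since $\dim\mathcal L_v\ge2$ for $v\mid p$, we may assume $v(1)=v(n)$. Put $\xi_{n+1}=0$. Let $b_1,\dots,b_n$ be the basis of $V$ with $(b_i,\xi_j)=\delta_{ij}$.

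By Lemma \ref{lem:prime}, we can choose primes $w_1,\dots,w_n$ successively, with $S_j=S_{j-1}\cup\{w_j\}$, and generators $\pi_j$ of $w_jO_{F,S_{j-1}}$, such that
\[
\pi_j=\xi_j-\xi_{j+1}\ \text{ in }\mathcal H_{S_0},\qquad\pi_j=0\ \text{ in }H_{w_i}\quad(i<j).
\]
Put $S=S_n$. The $b_i$ and the $\pi_j$ form a basis of $H^1(S)$. For $i<j$, the symbol $(\pi_i,\pi_j)_v$ vanishes for $v\neq w_j$, and hence everywhere by reciprocity. The symbol $(b_i,\pi_j)_v$ vanishes outside $S_0\cup\{w_j\}$, and reciprocity determines it at $w_j$.

By \eqref{eq:br}, each $y$ has the form $\sum_{v\in S}c_v\inv_v$, with $(c_v)$ unique up to adding a constant. We find $\omega_y(\pi_i,\pi_j)=0$. The matrix $B=(\omega_y(b_i,\pi_j))$ is bidiagonal, with entries
\[
\alpha_j=B_{jj}=c_{v(j)}-c_{w_j}\quad(j\le n),\qquad\beta_j=B_{j+1,j}=c_{w_j}-c_{v(j+1)}\quad(j<n).
\]
These $2n-1$ numbers determine $y$. Since $v(1)=v(n)$, they satisfy
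\begin{equation}\label{eq:cycle}
\sum_{j<n}(\alpha_j+\beta_j)=0.
\end{equation}

Consider the $y$ for which a given set of $r\ge1$ of these numbers are nonzero and the others vanish. At least half of the nonzero entries lie on one of the two diagonals, and they give an invertible triangular submatrix of $B$. Hence
\[
\operatorname{rank}\omega_y\ge2\operatorname{rank}B\ge\max(r,2).
\]
If $\alpha_n$ is the only nonzero entry, these $y$ lie in a line. Otherwise \eqref{eq:cycle} confines them to a subspace of dimension at most $r-1$. In both cases the union of the kernels has codimension at least two, by Lemma \ref{lem:dim}.
\end{proof}

\subsection{Construction of a tower with boundedly many relations}

In an extension of $F$, we use the same letter for a set of primes and for the set of primes above it.

\begin{lemma}\label{lem:cyclic}
Let $0\ne t\in H^1(F,S)$ satisfy $t\cup H^1(F,S)=H^2(F,S)$, and put $F'=F(t^{1/p})$. Then:
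\begin{enumerate}
\item $\cores\colon H^2(F',S)\to H^2(F,S)$ is an isomorphism;
\item the image of $\cores\colon H^1(F',S)\to H^1(F,S)$ is the kernel of $t\cup-$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\Fp[\Gal(F'/F)]=\Fp[\epsilon]/\epsilon^p$ and $V_j=\Fp[\epsilon]/\epsilon^j$. By Shapiro's lemma $H^i(G_S,V_p)=H^i(F',S)$, and the projection $V_p\to V_1$ induces the corestriction. Put $D=H^2(F',S)$. Since $H^2$ is right exact, we have $H^2(G_S,V_j)=D/\epsilon^jD$.

The connecting map of $0\to V_1\to V_2\to V_1\to0$ is a nonzero multiple of $t\cup-$. It is surjective, so $D/\epsilon^2D\to D/\epsilon D$ is injective. Thus $\epsilon D=0$, which proves (1). The sequence $0\to V_{p-1}\to V_p\to V_1\to0$ maps onto the preceding one, and the map on the left terms induces an isomorphism on $H^2$. So the two connecting maps have the same kernel in $H^1(F,S)$. This proves (2).
\end{proof}

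\begin{lemma}\label{lem:a}
Every finite set of primes of $F$ lies in a set $S$ with $|S|\ge2$ for which there is $a\in O_{F,S}^\times$ such that $p\nmid\ord_v(a)$ for all $v\in S\setminus S_p$ and $a\cup H^1(S)=H^2(S)$.
\end{lemma}
\begin{proof}
Enlarge the set so that its class group vanishes, and add one prime by Lemma \ref{lem:prime}. This gives $S$ with $|S|\geq2$ and $\Cl_S=0$, and $a\in O_{F,S}^\times$, such that the image $a_v\in H_v$ is nonzero for all $v\in S$, and $p\nmid\ord_v(a)$ for $v\in S\setminus S_p$. Put
\[
V=H^1(S)\subset\mathcal H_S,\qquad\mathcal L=\bigoplus_{v\in S}\Fp a_v,\qquad\Sel(a)=V\cap\mathcal L.
\]
The form $\sum c_v\inv_v$ kills $a\cup V$ if and only if $(c_va_v)_v\in V^\perp=V$. So by \eqref{eq:br}, we have $a\cup V=H^2(S)$ if and only if $\dim\Sel(a)=1$. We show how to lower this dimension when it is at least two.

Choose $x_1,x_2\in\mathcal H_S$ independent modulo $\Sel(a)^\perp$, and put $x_3=-x_1-x_2$. Choose distinct primes $v_1,v_2,v_3\notin S$ with generators $\pi_i\in O_{F,S}$ mapping to $x_i$. Put $S'=S\cup\{v_1,v_2,v_3\}$ and $a'=a\pi_1\pi_2\pi_3$. Then $a'_v=a_v$ for $v\in S$, so $(S',a')$ satisfies the same local conditions as $(S,a)$.

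Modulo $a'$, an element of $\Sel(a')$ has the form $b+i\pi_1+j\pi_2$ with $b\in V$. Its components at $S$ give $ix_1+jx_2\in V+\mathcal L\subset\Sel(a)^\perp$. Hence $i=j=0$ and $b\in\Sel(a)$. At $v_1$ and $v_2$, the unit $b$ is a multiple of the uniformizer $a'$, so it is trivial there. Reciprocity gives $(b,x_1)=(b,x_2)=0$. Therefore $\dim\Sel(a')\le1+(\dim\Sel(a)-2)$.
\end{proof}

\begin{proposition}\label{prop:tower}
Let $F_0$ contain $\mu_q$, and let $\Sigma_0$ be a finite set of primes of $F_0$ not above $p$. There are a constant $C$ and a tower $F_0\subset F_1\subset\cdots$ of cyclic extensions of degree $p$ such that, for every $j\ge1$:
\begin{enumerate}
\item each prime of $S_p\cup\Sigma_0$ has only one prime above it in $F_j$;
\item $\dim H^2(F_j,S_p)\le C$;
\item some class $b\in H^1(F_j,S_p)$ is nontrivial at every prime above $\Sigma_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
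Choose $b\in F_0^\times$ which at each prime of $\Sigma_0$ is a unit and not a $p$-th power. Take $S$ and $a$ as in Lemma \ref{lem:a}, with $S$ containing $\Sigma_0$ and the support of $b$. Choose compatible roots $a_j=a^{1/p^j}$, and put $F_j=F_0(a_j)$.

Suppose $a_j\cup H^1(F_j,S)=H^2(F_j,S)$. Since $|S|\ge2$, the sequence \eqref{eq:br} shows that $a_j$ is nontrivial at every prime above $S$. So $F_{j+1}/F_j$ has degree $p$, and none of these primes splits in it. By Lemma \ref{lem:cyclic}, the corestriction is an isomorphism on $H^2$. The formula $\cores(a_{j+1}\cup\res u)=a_j\cup u$ then shows that $a_{j+1}\cup H^1(F_{j+1},S)=H^2(F_{j+1},S)$.

By induction we obtain (1), and also $\dim H^2(F_j,S)=\dim H^2(F_0,S)$. Now \eqref{eq:loc} gives (2) with $C=\dim H^2(F_0,S)+|S|$. The primes of $S\setminus S_p$ are totally ramified in $F_j$. So the valuations of $b$ outside $p$ become divisible by $p$, while the residue fields at $\Sigma_0$ do not change. This gives (3).
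\end{proof}

\subsection{Prescribing cup products and end of proof of main result}

In this subsection we write $H^i=H^i(F,S_p)$, $d=\dim H^1$, $e=\dim H^2$ and $\Sha=\Sha^1(S_p,\Fp)$. Note that $\dim\Sha\le e$ by \eqref{eq:br}. For $v\nmid p$, let $\phi_v\in(H^1)^*$ be evaluation at the Frobenius.

Let $W\subset H^1$ be a subspace of dimension $m$ which maps injectively into $H_v$ for each $v\mid p$. In particular $W\cap\Sha=0$. Call a finite set $T$ of primes not above $p$ \emph{admissible} if the forms $\phi_v$, $v\in T$, are linearly independent and vanish on $W\oplus\Sha$.

For admissible $T$, the map $\ord$ in \eqref{eq:loc} is surjective. So $H^2$ is identified with the kernel of $\inv\colon H^2(S_p\cup T)\to\Fp^T$. As $W$ is locally trivial at $T$, we obtain a map
\[
\beta_T\colon H^1(S_p\cup T)\to\Hom(W,H^2),\qquad t\mapsto(u\mapsto t\cup u).
\]

\begin{lemma}\label{lem:beta}
Let $T'$ be admissible, and assume $d\ge|T'|+m+e+e(m+1)$. Then there is a set $T$ disjoint from $T'$, with $|T|\le e(m+1)$, such that $T\cup T'$ is admissible and $\beta_T$ is surjective.
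\end{lemma}
\begin{proof}
A basis $u_1,\dots,u_m$ of $W$ defines an extension of Galois modules and its dual:
\[
0\to\Fp^m\to V\to\Fp\to0,\qquad0\to\Fp\to V^*\to\Fp^m\to0.
\]
Put $X_T=\Sha^1(S_p\cup T,V^*)$. This is the subspace of $X_\emptyset$ of classes that are locally trivial at $T$. By duality, $\dim X_\emptyset\le\dim H^2(G_{S_p},V)\le e(m+1)$.

Let $Q=G_{S_p}/N$ be the elementary abelian quotient with $H^1(Q,\Fp)=W\oplus\Sha$. The group $N$ acts trivially on $V^*$.

\medskip
\noindent\textbf{Claim.} A class $x\in X_\emptyset$ which vanishes on $N$ comes from $\Sha$.
\medskip

Indeed, $x$ lies in $H^1(Q,V^*)$. Its image in $H^1(Q,\Fp^m)$ is a tuple $(x_i)$ of elements of $\Sha$ with $\sum x_i\cup u_i=0$ in $H^2(Q,\Fp)$. By the K\"unneth formula all $x_i$ vanish. So $x$ comes from $W\oplus\Sha$. Since $W$ maps to zero in $H^1(Q,V^*)$, the claim follows.

We construct $T$ one prime at a time, starting from the empty set. Suppose some $x\in X_T$ does not come from $\Sha$. By the claim, it restricts to a nonzero homomorphism on $N$. The group $N$ also surjects onto the annihilator of $W\oplus\Sha$ in $(H^1)^*$. This annihilator has dimension at least $d-m-e$, which exceeds $|T\cup T'|$ as long as $|T|<e(m+1)$.

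A group is not the union of two proper subgroups. So there is $\sigma\in N$ with $x(\sigma)\ne0$ whose image in $(H^1)^*$ is outside the span of the $\phi_v$, $v\in T\cup T'$. Add to $T$ a prime with a Frobenius element sufficiently close to $\sigma$. Then $T\cup T'$ remains admissible and $\dim X_T$ drops. After at most $e(m+1)$ steps, $\Sha=\Sha^1(S_p\cup T,\Fp)$ surjects onto $X_T$. By duality, the map
\begin{equation}\label{eq:sha}
\Sha^2(S_p\cup T,V)\to\Sha^2(S_p\cup T,\Fp)
\end{equation}
is then injective.

Let $h\in(H^2)^m$, and let $h'$ be its image in $H^2(G_{S_p\cup T},V)$. At a prime of $T$ the class $h'$ is unramified, hence trivial. At $v\mid p$ the $u_i$ are independent in $H_v$. So the local connecting map $H_v\to H^2(F_v,\Fp)^m$ is surjective, and $h'$ is trivial at $v$ as well. Thus $h'$ lies in the kernel of \eqref{eq:sha}, and $h'=0$. It follows that $h=(t\cup u_i)_i$ for some $t\in H^1(S_p\cup T)$.
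\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assertion (2) follows from Proposition \ref{prop:B}, Theorem \ref{thm:criterion} (b) and Proposition \ref{prop:tame}.

For (1), we may assume that $\Sigma_0$ contains no prime above $p$. Apply Proposition \ref{prop:tower} to $F_0=k(\mu_q)$, and let $F=F_j$ for a large $j$. We construct a cyclic extension $F'/F$ of degree $1$ or $p$ such that
\begin{enumerate}
\item[(i)] the pair $(F',\emptyset)$ satisfies condition (a) of Theorem \ref{thm:criterion};
\item[(ii)] at each prime above $\Sigma_0$, some class in $H^1(F',S_p)$ is nontrivial.
\end{enumerate}
By (ii), the primes above $\Sigma_0$ lie in $\mathcal D(F',S_p)$. So Theorem \ref{thm:criterion} and Proposition \ref{prop:tame} will show that $F'$ is the required field. If $e=0$, we take $F'=F$. Assume from now on that $e\ge1$.

\medskip
\noindent\emph{Choice of $W$.} Put $m=3e+1$. For $v\mid p$, the image of $H^1$ in $H_v$ contains its own orthogonal complement, because the image of $H^1$ in $\mathcal H_{S_p}$ is Lagrangian. Hence it has dimension at least $p^j/2$.

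We choose $u_1,\dots,u_m\in H^1$ successively so that they are independent in each $H_v$, $v\mid p$, and so that $u_1$ agrees with $b$ at the primes above $\Sigma_0$. At each step we must avoid $|S_p|$ subspaces of codimension at least $p^j/2-m$, inside an affine subspace of codimension at most $|\Sigma_0|$. The numbers $m$, $|S_p|$ and $|\Sigma_0|$ are bounded independently of $j$, so a count shows that this is possible for large $j$. Put
\[
W_1=\langle u_1,\dots,u_{2e+1}\rangle,\qquad W_0=\langle u_{2e+2},\dots,u_m\rangle,\qquad W=W_0\oplus W_1.
\]

\medskip
\noindent\emph{Choice of $F'$.} Since $d>r_2\ge p^j$, we may apply Lemma \ref{lem:beta} twice. We get disjoint sets $T_0$ and $T_1$ with admissible union such that $\beta_{T_0}$ and $\beta_{T_1}$ are surjective. Choose $t_1\in H^1(S_p\cup T_1)$ with valuation $1$ modulo $p$ at each prime of $T_1$. As $\dim W_0=e$, we can then choose $t_0\in H^1(S_p\cup T_0)$ so that $t=t_0+t_1$ satisfies
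\[
t\cup W_0=H^2,\qquad t\cup W_1=0.
\]
Let $T$ be the set of primes $v\nmid p$ with $p\nmid\ord_v(t)$. It is admissible and contains $T_1$. Put $S=S_p\cup T$ and $F'=F(t^{1/p})$.

For $v\in T$ and $u\in H^1$, the invariant $\inv_v(t\cup u)$ is a fixed nonzero multiple of $\phi_v(u)$. The $\phi_v$ are independent, so $t\cup H^1$ surjects onto $\Fp^T$. It also contains $H^2$. Therefore
\begin{equation}\label{eq:onto}
t\cup H^1=H^2(F,S),
\end{equation}
and Lemma \ref{lem:cyclic} applies to $F'/F$.

\medskip
\noindent\emph{The number of relations does not change.} Each $v\in T$ is totally ramified in $F'$. So the corestriction preserves valuations and local invariants at $T$. Any vector in $\Fp^T$ is the vector of valuations of a class in $H^1(F,S)$. By \eqref{eq:onto}, we can change this class by an element of $H^1$ so that its cup product with $t$ vanishes. It is then a corestriction by Lemma \ref{lem:cyclic} (2). Hence $\ord\colon H^1(F',S)\to\Fp^T$ is surjective.

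By \eqref{eq:loc}, the group $H^2(F',S_p)$ is the kernel of $\inv\colon H^2(F',S)\to\Fp^T$. Lemma \ref{lem:cyclic} (1) now gives an isomorphism
\[
\cores\colon H^2(F',S_p)\xrightarrow{\ \sim\ }H^2.
\]

\medskip
\noindent\emph{The ranks are large.} Let $1\le l\le2e+1$. Since $t\cup u_l=0$, we have $u_l=\cores\tilde u_l$ for some $\tilde u_l\in H^1(F',S)$. The valuations of $\tilde u_l$ at $T$ are those of $u_l$, so $\tilde u_l\in H^1(F',S_p)$. Also $\res s\in H^1(F',S_p)$ for every $s\in H^1(F,S)$, since the primes of $T$ ramify in $F'$.

Let $y\colon H^2\to\Fb$ be nonzero, and choose $h\in H^2$ with $y(h)\neq0$. As $\beta_{T_1}$ is surjective, there are $s_1,\dots,s_{2e+1}\in H^1(F,S)$ with $s_i\cup u_l=\delta_{il}h$. The projection formula gives
\[
\omega_{y\circ\cores}(\res s_i,\tilde u_l)=y(s_i\cup u_l)=\delta_{il}\,y(h).
\]
So $\omega_{y\circ\cores}$ has rank at least $2e+1$ on $H^1(F',S_p)\otimes\Fb$. This proves (i).

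Finally, let $v$ be a prime of $F$ above $\Sigma_0$, so that $u_1$ is nontrivial at $v$. If $v$ splits in $F'$, then $\res u_1$ is nontrivial at each prime above $v$. Otherwise $\tilde u_1$ is nontrivial at the unique prime above $v$, because its local norm is $u_1$. This proves (ii).
\end{proof}

\appendix
\section{The ray class field $K(p)$ of an imaginary quadratic field}

Let $K$ be an imaginary quadratic field of class number one. Let $p\ge5$ split in $K$ as $\mathfrak p\bar{\mathfrak p}$, with $\mathfrak p=(\pi)$. We write $K(\mathfrak m)$ for the ray class field of conductor $\mathfrak m$. The two hypotheses below are the arithmetic conditions of the main theorem of \cite{I1}.

\begin{theorem}\label{thm:app}
Suppose that $p$ does not divide the class number of $K(p)$, and that $K(p^2)$ has exactly two primes above $p$. Then $(K(p),\emptyset)$ is faithful.
\end{theorem}
\begin{proof}
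Put $F=K(p)$, which contains $\mu_p$. By \eqref{eq:br} we have $e=1$, and the form $\omega_y$ is a multiple of the Hilbert symbol at the prime above $\mathfrak p$. By Theorem \ref{thm:criterion} (a), it suffices to show that this form has rank at least $3$.

Let $\psi_1,\psi_2$ be a basis of $\Hom(\Gal(K(p^2)/K),\Fp)$. The decomposition group at $\mathfrak p$ is the whole group, so these characters restrict to a basis of $H^1(K_{\mathfrak p},\Fp)$. The unit $\bar\pi$ is not a $p$-th power in $K_{\mathfrak p}=\Q_p$. Otherwise $\bar{\mathfrak p}$ would split in the subextension of degree $p$ of $K(\mathfrak p^2)/K$. So $\pi,\bar\pi$ form a basis of $H^1(K_{\mathfrak p},\mu_p)$.

Local duality pairs these two planes perfectly, and the first is isotropic because $H^2(\Q_p,\Fp)=0$. The degree $[F:K]$ is prime to $p$, so both properties persist over $F$. Hence $\omega_y$ is nondegenerate on the span of $\psi_1,\psi_2,\pi,\bar\pi$ in $H^1(F,S_p)$, and its rank is at least $4$.
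\end{proof}

\end{document}
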